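\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\diag}{\operatorname{diag}}

\title{Stochastic kinetic models: Identification of the network\\ from its stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

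\begin{document}
\maketitle

\begin{abstract}
We determine when a stochastic kinetic model (SKM) can be recovered from the joint distribution of its molecule counts at one time in steady state. The setting is that of mass-action networks with turnover, in which every species is supplied and degraded. The number of species, the orders of the reactions and the pattern of feedback are arbitrary. It is proved that, for almost all rate constants in a standard stability region, the stationary distribution determines the list of reactions and the rate constants, up to the unit of time, if and only if the kinetic independence graph is connected and none of its source components is a network of infinite-server queues. Uniqueness holds among all mass-action networks of no greater degree and, under two further conditions on the reaction list, among all mass-action networks. The result concerns the exact master equation. It follows from a stronger statement: every linear differential equation with polynomial coefficients satisfied by the stationary generating function is a consequence of the master equation. Finitely many moments suffice for consistent estimation of the network.
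\end{abstract}

\section{Introduction and summary}

Bowsher \cite{Bow} showed that the dynamic independence structure of a stochastic kinetic model, or SKM, can be read from a directed graph on its species, the kinetic independence graph or KIG. His methods start from the list of reactions, and he raised the problem of confronting that list with data. The data available are often poor in dynamic information. Many single-cell assays destroy the cell, so that an experiment on a population in steady state yields only independent draws from the stationary distribution. This paper asks whether that distribution determines the SKM.

There are reasons to expect that it does not. Without structural assumptions, many dynamics are compatible with one snapshot \cite{Wei}. Even under mass-action kinetics, distinct networks can have identical deterministic rate equations \cite{CP}. Existing positive results for SKMs use transition rates or trajectories \cite{EEK}, or time courses of snapshots together with affine reaction rates \cite{Cin}. The closest work is that of Grunberg and Del Vecchio \cite{GDV}. They replace the stationary law by its linear noise approximation and compute algebraic certificates of identifiability for one specified network, or set of candidate networks, at a time.

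More is known for stochastic differential equations. Linear drifts with Gaussian noise are treated in \cite{Det}. Recke and Hansen \cite{RH} prove generic identifiability of a linear drift on any connected graph when the noise is non-Gaussian. Schwank and Drton \cite{SD} identify nonlinear drifts when the graph is known and acyclic and the diffusivity is known. An SKM generally has nonlinear drift, state-dependent jump rates and a cyclic graph, and here none of them is assumed known.

We obtain three results for mass-action networks with turnover. The first, Theorem \ref{main}, is a necessary and sufficient condition on the KIG for generic identifiability of the reactions and their rate constants. There are just two obstacles. The KIG may be disconnected, or the network may be fed by a system of infinite-server queues. In either case identifiability fails at every parameter value considered. In all other cases it holds almost everywhere. The second result, Theorem \ref{all}, gives conditions under which no bound on the molecularity of competing networks is needed. The third, Corollary \ref{est}, shows that the network can be estimated consistently from finitely many sample moments. The KIG and the modularizations of \cite{Bow} can then be recovered from static data.

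The stationary law is rarely explicit and its moment equations generally do not close. We therefore study the singularities of its large-volume limit as a function of \emph{complex} rate constants. The underlying idea is Poincar\'e's \cite{Poi}: sufficiently many resonances exclude additional integrals of a Hamiltonian system. The passage from a differential operator to the geometry of its symbol is in the spirit of Bernstein and Lunts \cite{BL}, who treat operators whose symbols are generic. Our operators are sparse and structured, and most of the work lies in producing resonances from whichever reactions happen to be present.

Section 2 defines the models and Section 3 states the results. Section 4 analyzes the Hamilton--Jacobi equation of an SKM, and Section 5 transfers the conclusion to the master equation. Section 6 gives applications and Section 7 lists open problems. The longer proofs are in the appendices.

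\section{SKMs and their stationary distributions}

\subsection{Mass-action SKMs with turnover}

The species are $1,\dots,n$, with $n\ge2$ throughout. A \emph{network} is a finite, nonempty set $\cM$ of reactions $y_m\to y_m'$, where $y_m\ne y_m'$ lie in $\N^n$. The jump of reaction $m$ is $S_m=y_m'-y_m$, its \emph{order} is $|y_m|=\sum_iy_{im}$, and its \emph{reactants} are the species $i$ with $y_{im}>0$. Different reactions may have equal jumps. Given rate constants $\kappa_m>0$, the SKM is the Markov chain on $\N^n$ in which reaction $m$ has intensity
\[
\kappa_m(x)_{y_m},\qquad (x)_y:=\prod_i x_i(x_i-1)\cdots(x_i-y_i+1).
\]
The \emph{degree} of the network is
\[
\delta:=\max_m\bigl\{|y_m|+\max(|y_m|,|y_m'|)\bigr\}.
\]
Networks with at most two molecules on each side of each reaction have $\delta\le4$, with equality as soon as one reaction has order two.

\begin{definition}\label{turn}
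A network has \emph{turnover} if:
(i) it contains the degradation reaction $X_i\to\varnothing$ for every $i$;
(ii) the species can be numbered so that each $i$ has a \emph{supply reaction}, in which $y_i=0$, $y_i'=1$ and no species greater than $i$ occurs;
(iii) its reactions of order zero have the form $\varnothing\to X_i$.
\end{definition}

Inflow, transcription, translation, conversion and binding can all serve as supply reactions. Further reactions of positive order are unrestricted. We fix a numbering and supply reactions as in (ii), and write $\kappa=(d,k)$, where $d$ consists of the $n$ degradation constants.

\begin{definition}
The \emph{stability region} $\Theta$ is the set of positive $\kappa$ for which some $\mu\in(0,\infty)^n$ satisfies
\[
\mu\cdot S_m\le0\quad\text{if }|y_m|\ge2,\qquad
\sum_{m:\,y_m=e_i}\kappa_m\,\mu\cdot S_m<0\quad\text{for all }i.
\]
\end{definition}

This is a linear drift condition of the kind used in \cite{GBK}. We assume that $\Theta$ is nonempty, which means only that reactions of order two or more create no mass for some choice of masses $\mu_i$. For each positive $k$, the section $\Theta_k=\{d:(d,k)\in\Theta\}$ is open, contains all large $d$ and is closed under increasing $d$. It is therefore connected.

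\begin{lemma}\label{erg}
For $\kappa\in\Theta$, an SKM with turnover is irreducible, nonexplosive and positive recurrent. Its stationary law $\pi_\kappa$ has a finite exponential moment. The moments of $\pi_\kappa$ are continuous in $\kappa$ and real-analytic in $d\in\Theta_k$. For positive $d$ and $k$, those of $\pi_{(d,\varepsilon k)}$ remain bounded as $\varepsilon\downarrow0$.
\end{lemma}

The proof is in Appendix B.

\subsection{The master operator}

Let $G(z)=\sum_x\pi_\kappa(x)z^x$. The balance equations are equivalent to
\begin{equation}\label{master}
L_\kappa G=0,\qquad L_\kappa:=\sum_m\kappa_m(z^{y_m'}-z^{y_m})\partial^{y_m}.
\end{equation}
Let $\mathbb{A}$ be the Weyl algebra of differential operators in $z$ with real polynomial coefficients, and give $z^\beta\partial^\gamma$ degree $|\beta|+|\gamma|$. Degrees add under multiplication. The operator $L_\kappa$ has degree $\delta$, and the reactions and rate constants can be read from its coefficients. Another SKM on the same species has $\pi_\kappa$ as a stationary law only if its master operator lies in
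\[
\operatorname{Ann}G:=\{L'\in\mathbb{A}:L'G=0\}.
\]
This left ideal always contains $\mathbb{A}L_\kappa$.

\section{Kinetic independence graphs and identifiability}

The KIG \cite{Bow} has an edge $j\to i$, for $j\ne i$, when $j$ is a reactant of a reaction that changes $i$. It is \emph{connected} if its undirected version is. We call its strongly connected components \emph{blocks}. A block that no edge enters from outside is a \emph{source}.

\begin{definition}
A source $I$ is \emph{passive} if every reaction with a reactant in $I$ has the form $X_i\to y'$, where $y'$ either is a single molecule of a species in $I$ or contains no species in $I$.
\end{definition}

In a passive source, molecules arrive in Poisson streams, change type independently and eventually leave. They do not interact, multiply or act as catalysts.

\begin{theorem}\label{main}
For a network with turnover and degree $\delta$, the following are equivalent.
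\begin{enumerate}
\item[(a)] The KIG is connected and has no passive source.
\item[(b)] For Lebesgue-almost every $\kappa\in\Theta$, $\operatorname{Ann}G=\mathbb{A}L_\kappa$.
\item[(c)] For almost every $\kappa\in\Theta$, every mass-action SKM of degree at most $\delta$ that has $\pi_\kappa$ as a stationary law has reaction set $\cM$ and rate constants $c\kappa$ for some $c>0$.
\item[(d)] For at least one $\kappa\in\Theta$, the only $\kappa'\in\Theta$ with $\pi_{\kappa'}=\pi_\kappa$ are the multiples of $\kappa$.
\end{enumerate}
\end{theorem}

The competitors in (c) need not have turnover, satisfy the stability condition or have generic rate constants. The factor $c$ is unavoidable, since a stationary law does not determine the unit of time. Condition (a) requires only the computation of strongly connected components and one pass through the reaction list.

The degree bound can often be dropped.

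\begin{theorem}\label{all}
Suppose that (a) holds, and also that:
\begin{enumerate}
\item[(i)] two reactions of maximal order have nonparallel jumps;
\item[(ii)] for each species $j$ there is a complex $y\in\{y_m:m\in\cM\}$ such that no reaction with left side $y$ changes $j$.
\end{enumerate}
Then (c) holds for competing SKMs of arbitrary degree.
\end{theorem}

\begin{remark}
Some such hypothesis is needed. For the network $\varnothing\rightleftarrows X_1$, $\varnothing\rightleftarrows X_2$, $X_1\to X_1+X_2$, $X_2\to2X_2$, the operator $(1+\varepsilon z_2)L_\kappa$ is again a master operator for small $\varepsilon>0$. Here (a) and (i) hold but (ii) fails.
\end{remark}

For estimation, let $\mathcal{C}$ be the finite set of all possible reactions of degree at most $\delta$, and extend $\kappa$ by zero to $\mathcal{C}$. Define the matrix
\[
M_{\beta m}:=\mathsf{E}_{\pi_\kappa}\bigl[(X)_{y_m}\{(X+S_m)_\beta-(X)_\beta\}\bigr],\qquad |\beta|\le\nu,\ m\in\mathcal{C}.
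\]
The stationary moment conditions $M\kappa=0$ have been used for estimation in \cite{BBW}. As in \cite{RH}, we solve them by a singular vector. Let $\hat M$ be the empirical version of $M$ from $N$ independent draws, and let $\hat\kappa$ minimize $\|\hat M\hat\kappa\|$ among unit vectors with nonnegative sum.

\begin{corollary}\label{est}
Under (a) there is a $\nu$, depending only on the network, such that the following hold for almost every $\kappa\in\Theta$. The vector $\sqrt N(\hat\kappa-\kappa/\|\kappa\|)$ has a centered normal limit, and $\{m:\hat\kappa_m>N^{-1/4}\}=\cM$ with probability tending to one.
\end{corollary}

\section{Resonances of the Hamilton--Jacobi equation}

\subsection{Preliminaries and outline of argument}

Write $z_i=1+u_i$. The large-volume form of (\ref{master}) is the Hamilton--Jacobi equation (see \cite{Dyk})
\begin{equation}\label{HJ}
H_\kappa(u,\nabla\Phi)=0,\qquad H_\kappa(u,p):=\sum_m\kappa_m(z^{y_m'}-z^{y_m})p^{y_m}.
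\end{equation}
We use it only as an equation for formal power series, and allow complex parameters.

More generally, let $H(u,p)$ be a polynomial with $H(0,p)=0$. An \emph{equilibrium} is a point $x$ with $\nabla_uH(0,x)=0$ at which the matrix $A_{ij}=\partial^2H(0,x)/\partial u_i\partial p_j$ is invertible. Put $\Phi=x\cdot u+\Phi_2+\Phi_3+\cdots$, with $\Phi_N$ homogeneous of degree $N$. The equation $H(u,\nabla\Phi)=0$ becomes
\begin{equation}\label{hom}
\cA\Phi_N=-R_N,\qquad \cA:=\sum_{i,j}u_iA_{ij}\frac{\partial}{\partial u_j},
\end{equation}
where $R_N$ depends polynomially on $H,x,\Phi_2,\dots,\Phi_{N-1}$. If $A$ has distinct eigenvalues $\lambda_i$, choose linear forms $\xi_i\neq0$ with $\cA\xi_i=\lambda_i\xi_i$. Then $\cA\xi^\beta=(\lambda\cdot\beta)\xi^\beta$.

\begin{definition}\label{obs}
Let $\alpha\in\N^n$ with $|\alpha|\ge2$. The triple $(H,x,\lambda)$ is \emph{$\alpha$-obstructed} if the $\lambda_i$ are distinct, $\alpha$ is the only $\beta\in\N^n$ with $0<|\beta|\le|\alpha|$ and $\lambda\cdot\beta=0$, and the coefficient $\rho_\alpha$ of $\xi^\alpha$ in $R_{|\alpha|}$ is nonzero.
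\end{definition}

The last condition says that (\ref{hom}) has no solution in degree $|\alpha|$.

For $H_\kappa$, the matrix $A$ is the Jacobian of the deterministic rate equation. An off-diagonal entry $A_{ij}$ vanishes unless $j\to i$, so $A$ is block triangular. Let $Z$ be the complex variety of triples $(\kappa,x,\lambda)$ in which $x$ is an equilibrium of $H_\kappa$ and, for each block $K$, $(\lambda_i)_{i\in K}$ lists the eigenvalues of $A_{KK}$. Permutations of the labels within a block act on $Z$. For each block $K$ there is also a \emph{scaling action} of $\tau\in\C^*$: divide $x_j$ by $\tau$ for $j\in K$, and multiply $\kappa_m$ by $\prod_{j\in K}\tau^{y_{jm}}$. This multiplies the eigenvalues of that block by $\tau$ and fixes the others.

\begin{lemma}\label{var}
The variety $Z$ is irreducible, and $\lambda_1,\dots,\lambda_n$ are algebraically independent on it. If $l$ is a descendant of $i$ in a different block, then $\Delta_{il}=\{\lambda_i=\lambda_l\}\subset Z$ is irreducible, and $\lambda_i$ has geometric multiplicity one on a dense Zariski open subset of $\Delta_{il}$.
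\end{lemma}

The proof is in Appendix B. Let $\F=\C(Z)$. Equation (\ref{hom}) has a unique solution $\Phi\in\F[[u]]$, and we define the prime ideal
\[
\fp:=\{F\in\F[u,p]:F(u,\nabla\Phi)=0\}.
\]

\begin{theorem}\label{class}
If the KIG is connected and has no passive source, then $\fp$ is generated by $H_\kappa$.
\end{theorem}

The argument has three steps. First, each element of $\fp$ gives a vector field tangent to the graph of $\nabla\Phi$, and obstructions constrain these fields. Second, every source that is not passive creates infinitely many obstructions. Third, obstructions pass from a source to each of its descendants, because eigenvalues of the two blocks can be made to collide. Connectedness then leaves only the vector field of $H_\kappa$ itself.

\subsection{Linked species}

Let $\cR$ be the set of $\alpha$ for which some point of $Z$ is $\alpha$-obstructed. For $\alpha\in\cR$, choose an irreducible component $\Gamma_\alpha$ of $\{\lambda\cdot\alpha=0\}$ through such a point. It is a hypersurface whose general point is $\alpha$-obstructed. The $\Gamma_\alpha$ are distinct, so a proper closed subvariety of $Z$ contains only finitely many of them.

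\begin{lemma}\label{link}
There is an equivalence relation on the species, called being \emph{linked}, with the following properties.
\begin{enumerate}
\item[(i)] If all species are linked, then $\fp=(H_\kappa)$.
\item[(ii)] If distinct species $i,j$ are linked, then every species in their blocks is linked to them.
\item[(iii)] Let $T$ be a nonempty set of mutually linked species. If infinitely many $\alpha\in\cR$ have support in $T\cup\{l\}$ and $\alpha_l\ne0$, then $l$ is linked to $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in\fp$, put $Y_F=\sum_jF_{p_j}(u,\nabla\Phi)\,\partial/\partial u_j$. Differentiating $F(u,\nabla\Phi)=0$ gives $F_u=-\Phi''F_p$ on the graph of $\nabla\Phi$. Thus the Hamiltonian vector field of $F$ is tangent to the graph and restricts to $Y_F$. It follows that $\fp$ is closed under Poisson brackets, and that the $\F[u]$-module $\{Y_F\}$ is closed under Lie brackets. Since $F_p$ determines $F_u$, the Jacobian criterion shows that the $Y_F$ span a space of dimension $\operatorname{ht}\fp$ over the fraction field of $\F[[u]]$.

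Let $\mathcal D$ be the $\F(u)$-span of the lowest homogeneous parts of the $Y_F$. It has the same dimension. Indeed, a subspace over a valued field has a basis with independent reductions; we apply this to the order of vanishing at $u=0$, clear denominators and truncate the power series multipliers.

The lowest part of $Y_{H_\kappa}$ is $\cA$, so $\cA\in\mathcal D$ and $[\cA,\mathcal D]\subseteq\mathcal D$. In the basis $\xi_i\partial/\partial\xi_i$, the operator $[\cA,\cdot]$ applies $\cA$ to each coordinate. It therefore annihilates the reduced echelon basis of $\mathcal D$. The only rational functions annihilated by $\cA$ are constants, since the $\lambda_i$ are linearly independent over $\mathbb Z$. Hence $\mathcal D$ is spanned by the fields
\[
Y^w=\sum_iw_i\xi_i\frac{\partial}{\partial\xi_i},\qquad w\in\cW,
\]
where $\cW\subseteq\F^n$ is a subspace of dimension $\operatorname{ht}\fp$ containing $\lambda$. Call $i$ and $j$ linked if $w_i/\lambda_i=w_j/\lambda_j$ for all $w\in\cW$.

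(i) In this case $\operatorname{ht}\fp=1$, so it suffices that $H_\kappa$ be irreducible. The linear system $\{H_\kappa\}$ contains $u_1$, $u_1p_1$ and $u_2p_2$. It has no fixed component and its rational map has image of dimension at least two. By Bertini's theorem \cite{Jou}, its generic member is absolutely irreducible.

(ii) Permuting labels within blocks preserves $H_\kappa$ and $\Phi$, and hence the relation. These permutations form the full symmetric group on each block.

(iii) We first show that, for each $w\in\cW$,
\begin{equation}\label{poinc}
w\cdot\alpha=0\text{ on }\Gamma_\alpha\quad\text{for all but finitely many }\alpha\in\cR.
\end{equation}
If $w\neq0$, there are $F\in\fp$ and a nonzero homogeneous polynomial $g$, of degree $s$ say, such that $gY^w$ is the lowest part of $Y_F$. Let $N=|\alpha|>s+2$, and let $\Phi^<$ be the part of $\Phi$ of degree less than $N$. Taylor's formula gives
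\[
0=F(u,\nabla\Phi^<)+Y_F(\Phi-\Phi^<)+O(|u|^{2N-2}).
\]
So $-gY^w\Phi_N$ is the part of $F(u,\nabla\Phi^<)$ of degree $N+s$. For all but finitely many $\alpha$, at a general point of $\Gamma_\alpha$ the coefficients of $F,g,w,\xi$ are regular, $g\ne0$, and the $\xi_i$ form a basis. There $\Phi^<$ is regular, whereas $\Phi_N$ is $-\rho_\alpha\xi^\alpha/(\lambda\cdot\alpha)$ plus regular terms. Multiplying by $\lambda\cdot\alpha$ and evaluating gives $g(w\cdot\alpha)\rho_\alpha\xi^\alpha=0$. This proves (\ref{poinc}).

Now subtract from $w$ a multiple of $\lambda$ so that it vanishes on $T$. By (\ref{poinc}), $w_l$ vanishes on infinitely many hypersurfaces. Hence $w_l=0$.
\end{proof}

\subsection{Creation and propagation of obstructions}

The second and third steps of the argument are contained in the following proposition, which is proved in Appendix A.

\begin{proposition}\label{prop}
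Suppose that the KIG is connected and that $I$ is a source which is not passive. There is a set $T_0$ of at least two mutually linked species, meeting $I$, with the following property. For every descendant $l$ of $I$ whose block does not meet $T_0$, infinitely many $\beta\in\cR$ have $\beta_l=1$ and support in $T_0\cup\{l\}$.
\end{proposition}

The mechanism is visible in $\varnothing\to X_1$, $X_1\to X_1+X_2$ with degradation. The coefficient of $u_1u_2^j$ in $\Phi$ is a nonzero multiple of $\prod_{s=0}^j(d_1+sd_2)^{-1}$. There is thus an obstruction on each of the hyperplanes $d_1+jd_2=0$, $j\ge1$.

\begin{proof}[Proof of Theorem \ref{class}]
By Proposition \ref{prop} and Lemma \ref{link}(ii) and (iii), each source lies in one class together with all its descendants. Both ends of any edge are reachable from a common source, and so are linked. Since the KIG is connected, Lemma \ref{link}(i) applies.
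\end{proof}

\section{From resonances to identification}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). Fix $D\ge\delta$. Let $n_D$ be the dimension of the space of polynomials of degree at most $D$ in $2n$ variables. The operators of degree at most $D$ form a space $\mathbb A_D$ of dimension $n_D$, and $\mathbb A_{D-\delta}L_\kappa$ has dimension $n_{D-\delta}$. It suffices to show that, for almost every $\kappa$, the map $Q\mapsto QG$ on $\mathbb A_D$ has rank at least $r_D:=n_D-n_{D-\delta}$.

We begin formally. Treat $d,k,\varepsilon,\hbar$ as indeterminates, and put $\cE=\sum_id_iu_i\partial_i$. The equation
\[
\cE\Phi^\hbar=\varepsilon\sum_mk_m(z^{y_m'}-z^{y_m})(\nabla\Phi^\hbar+\hbar\partial)^{y_m}1,\qquad\Phi^\hbar(0)=0,
\]
in which the sum omits degradations, has a unique solution in $\mathbb Q(d)[k,\hbar,u][[\varepsilon]]$. At $\hbar=0$ it solves (\ref{HJ}) with $\kappa=(d,\varepsilon k)$. These rate constants are algebraically independent, so $\Phi^0$ is the image of the generic series $\Phi$ under a field embedding. By Theorem \ref{class}, the series $u^\beta(\nabla\Phi^0)^\gamma$ with $|\beta|+|\gamma|\le D$ have rank $r_D$. So do their Taylor polynomials of some order $\nu=\nu(D)$.

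Put $G^\hbar=\exp(\Phi^\hbar/\hbar)$. The series
\[
(G^\hbar)^{-1}u^\beta(\hbar\partial)^\gamma G^\hbar=u^\beta(\nabla\Phi^\hbar+\hbar\partial)^\gamma1
\]
specialize to the preceding ones at $\hbar=0$. Multiplication by $G^\hbar$ is invertible on Taylor polynomials of order $\nu$. Hence the Taylor polynomials of the $u^\beta\partial^\gamma G^\hbar$ have rank at least $r_D$. Now $G^\hbar$ is obtained from $G^1$ by replacing $k_m$ with $\hbar^{|y_m|-1}k_m$, so the same holds for $G^1$. Some minor of size $r_D$ in the Taylor coefficients of the $u^\beta\partial^\gamma G^1$ is therefore a nonzero element of $\mathbb Q(d)[k][[\varepsilon]]$. For every positive $k$ outside a proper algebraic set, we can choose a positive $d$ at which this series is nonzero.

Next consider the true generating function at $(d,\varepsilon k)$ for small $\varepsilon>0$. Like $G^1$, it satisfies $G=1+\varepsilon\mathcal TG$, where
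\[
\mathcal T=\cE^{-1}\sum_mk_m(z^{y_m'}-z^{y_m})\partial^{y_m}.
\]
Each Taylor coefficient of $\mathcal T^jG$ is a fixed finite linear combination of moments, and these are bounded by Lemma \ref{erg}. Iteration shows that $G^1$ is the coefficientwise asymptotic expansion of $G$. The true minor is thus nonzero at $(d,\varepsilon k)$ for small $\varepsilon$, and hence at $(d/\varepsilon,k)$. Being analytic on the connected set $\Theta_k$, it is nonzero almost everywhere there. Fubini's theorem and a countable union over $D$ give (b).

(b)$\Rightarrow$(c). The master operator of a competitor is $QL_\kappa$ and has degree at most $\delta$. So $Q$ is a constant, necessarily positive.

(c)$\Rightarrow$(d) is immediate.

(d)$\Rightarrow$(a). If the KIG is disconnected, the SKM splits into independent parts whose time scales can be changed separately. Suppose instead that $I$ is a passive source. The following is the familiar quasi-reversibility of infinite-server queues \cite{Kel}. Let $(c_i)_{i\in I}$ be the stationary means on $I$, which solve the linear rate equations of $I$. Form a network on the other species by keeping the reactions that do not involve $I$ and replacing each exit $X_i\to y'\neq0$ from $I$ by $\varnothing\to y'$, at rate $\kappa_mc_i$. It satisfies the same drift condition, so it has a stationary generating function $G'$.

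Apply $L_\kappa$ to $\exp(\sum_{i\in I}c_iu_i)G'$. The terms linear in $u_I$ cancel by the rate equations, and the rest vanish by the choice of $G'$. This product is therefore $G$. The first species $i$ of $I$ is supplied by $\varnothing\to X_i$, since $I$ is a source. The operator $u_i(c_i-\partial_i)$ annihilates $G$. Adding it to $L_\kappa$ increases the inflow and degradation constants of $i$ and no others, which contradicts (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Take $\kappa$ as in (b), and such that $\sum\kappa_mS_m\ne0$, the sum being over the reactions of maximal order. Let $L'=QL_\kappa$ be a master operator, where $Q=\sum_\gamma q_\gamma(z)\partial^\gamma$. Applying $L'$ to $z^x$ and setting $z=\mathbf 1$ shows that $h(x)=\sum_\gamma q_\gamma(\mathbf 1)(x)_\gamma$ is harmonic for the SKM. Stationarity applied to $h^2$ gives
\[
\sum_m\kappa_m\mathsf E_{\pi_\kappa}\bigl[(X)_{y_m}\{h(X+S_m)-h(X)\}^2\bigr]=0.
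\]
So $h$ is constant, and $q_\gamma(\mathbf 1)=0$ for $\gamma\ne0$.

Suppose that $Q$ has positive order. Evaluate the principal symbols at $z_i=e^{\theta_i}$, $\partial_i=e^{-\theta_i}$. Those of $L_\kappa$ and $L'$ become
\[
\sigma(\theta)=\sum\kappa_m(e^{\theta\cdot S_m}-1),\qquad\sigma'(\theta)=\sum\kappa_m'(e^{\theta\cdot S_m'}-1),
\]
each summed over reactions of maximal order. We have $\sigma'=\sigma_Q\sigma$ with $\sigma_Q(0)=0$. Hence $\nabla\sigma'(0)=0$, and $\sigma'=\sum\kappa_m'(e^{\theta\cdot S_m'}-1-\theta\cdot S_m')$ vanishes exactly on a proper linear subspace. Near $0$, the zero set of $\sigma$ is a smooth hypersurface contained in this subspace, so it is an open piece of a hyperplane. The Hessian form $\sum\kappa_m(\theta\cdot S_m)^2$ then vanishes on that hyperplane, contrary to (i).

Thus $Q$ is a polynomial in $z$. Fix $j$, write $Q=\sum_sQ_sz_j^s$, and take $y$ as in (ii). The coefficient of $\partial^y$ in $L_\kappa$ is $z_j^{y_j}f$, where $f\ne0$ is free of $z_j$ and vanishes at $\mathbf 1$. In the coefficient of $\partial^y$ in $L'$, only $z^y$ can occur with a negative sign. For $s\ge1$, the polynomial $Q_sf$ therefore has nonnegative coefficients and vanishes at $\mathbf 1$. So $Q_s=0$. Since $j$ was arbitrary, $Q$ is constant.
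\end{proof}

\begin{proof}[Proof of Corollary \ref{est}]
Take $\nu=\nu(\delta)$ from the proof of Theorem \ref{main}. Column $m$ of $M$ lists the derivatives of $(z^{y_m'}-z^{y_m})\partial^{y_m}G$ at $\mathbf 1$. That proof shows that $\kappa$ spans the kernel of $M$ for almost every $\kappa$. So $0$ is a simple eigenvalue of $M^\top M$, and $\hat\kappa$ is a smooth function of $\hat M$ near $M$. The central limit theorem and the delta method give both claims.
\end{proof}

\section{SKMs of gene regulation}

\begin{example}
Consider any number of genes, with transcription $\varnothing\to R_i$, translation $R_i\to R_i+P_i$ and degradation of all species. Add any pattern of activation $P_j\to P_j+R_i$, induced decay $P_j+R_i\to P_j$, and reversible or irreversible binding into complexes. The first species of a source has an inflow, so it is some $R_i$. Since $R_i$ is a catalyst, no source is passive. Such a network is therefore generically identifiable on $\Theta$ exactly when its KIG is connected. The directions of all regulatory edges are identified, including those on feedback cycles.
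\end{example}

\begin{example}
The autoregulatory network of \cite[Example 2.1]{Bow} has reactions
\[
g\to g+R,\qquad R\to R+P,\qquad 2P\rightleftarrows P_2,\qquad g+P_2\rightleftarrows gP_2.
\]
Add $\varnothing\to g$ and degradation of all species, as for a gene with fluctuating copy number. The KIG is a single block, which is not passive. Additive masses with $\mu_g\gg\mu_R\gg\mu_P$ show that $\Theta$ contains every positive $\kappa$. The two binding reactions have nonparallel jumps. Reactions with left side $\varnothing$ change only $g$, and those with left side $P$ change only $P$. By Theorem \ref{all}, for almost all rate constants, every mass-action SKM with the same stationary law is a time rescaling of this one.
\end{example}

\begin{example}
In $\varnothing\to X_1\to X_2\to X_2+X_3$ with degradation, the source $\{1\}$ is passive. At stationarity $X_1$ is Poisson and independent of the other species, and the edge $1\to2$ cannot be detected. Adding $2X_1\to X_1$ makes the whole network generically identifiable.
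\end{example}

\section{Directions for future research}

The results assume that all species are measured and that all are degraded. Hidden species, and conservation laws such as a fixed number of gene copies, are not covered. Neither are species that can be supplied only in bursts. It would be useful to know what replaces passivity in these settings.

The proof gives no explicit bound on the moment order $\nu$ or on the sample size needed in Corollary \ref{est}. Bounds in terms of the KIG would indicate when a junction tree of modules, as constructed in \cite{Bow}, allows a large network to be estimated one module at a time. Finally, the exceptional null set has not been described.

\appendix

\section{Proofs for creation and propagation of obstructions}

\subsection{Limits of Hamiltonians}

We use two substitutions: \emph{rescaling}, $(u_i,p_i)\mapsto(a_iu_i,p_i/a_i)$ with $a_i\in\C^*$, and \emph{shifting}, $p\mapsto p+\nabla\Psi(u)$ with $\Psi$ polynomial. Both preserve the eigenvalues and the zero pattern of $A$. Both preserve obstructions, since a shift changes $R_N$ by $\cA\Psi_N$.

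Consider holomorphic families of Hamiltonians of bounded degree, indexed by $d$ in an open subset of $\C^n$. Call a family \emph{attainable} if it is a locally uniform limit of families obtained by these substitutions from $H_{\kappa(d)}$, with $\kappa$ and $\Psi$ holomorphic in $d$. The attainable families are closed under substitutions and locally uniform limits.

Suppose that an attainable family has, at $d^0$, an equilibrium whose eigenvalues $\lambda^0$ are distinct within each block, and that $d\mapsto\lambda$ is locally invertible there. The inverse function theorem applies uniformly to the approximating families. This gives the following \emph{lifting property}: there are points of $Z$ with eigenvalues exactly $\lambda^0$ whose Hamiltonians and equilibria are, after substitutions, arbitrarily close to the given ones. In particular, if the limit is $\alpha$-obstructed, then $\alpha\in\cR$.

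The next lemma makes all species before $t$ so abundant that their variables $p_s$ disappear from the interactions.

\begin{lemma}\label{abund}
Fix a species $t$ and a set $\mathcal K$ of reactions, other than degradations, each having a reactant $\ge t$. There are $N_0$ and polynomials $q_0,q_m$ in $u_1,\dots,u_{t-1}$, depending on $d$, such that
\begin{equation}\label{ab}
-\sum_sd_su_sp_s+k_0q_0u_t+\sum_{m\in\mathcal K}k_mq_m(z^{y_m'}-z^{y_m})\prod_{s\ge t}p_s^{y_{sm}}
\end{equation}
is attainable for all holomorphic $k_0,k_m$. The domain is the set where $d\cdot\beta\ne0$ for all $\beta\in\N^n$ supported below $t$ with $0<|\beta|\le N_0$. If $m$ has no reactant below $t$, then $q_m=1$. After any of its variables are set to zero, each $q$ has a monomial divisible by all its others, with a nowhere vanishing coefficient.
\end{lemma}

\begin{proof}
Keep only the degradations, $\mathcal K$, and the supply reactions of $1,\dots,t$. The last do not belong to $\mathcal K$. Suppose inductively that, outside the first sum, $p_1,\dots,p_{s-1}$ have been replaced by polynomials $\tilde q_1,\dots,\tilde q_{s-1}$ in $u_1,\dots,u_{s-1}$. The supply term of $s$ is then
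\[
cg(u),\qquad g=(z^{y'}-z^y)\tilde q^{\,y},
\]
with $c$ arbitrary. If $s<t$, shifting by $\Psi=c\,\cE^{-1}g$ cancels this term. In the other interaction terms it replaces $p_s$ by $p_s+c\tilde q_s$, where
\[
\tilde q_s=(d_s+\cE)^{-1}\bigl(z^{y'-e_s}\tilde q^{\,y}\bigr).
\]
Divide each remaining constant $k_m$ by $c^{y_{sm}}$ and let $c\to\infty$. This replaces $p_s$ by $\tilde q_s$.

For $s=t$, $g$ is the sum of $u_tz^{y'-e_t}\tilde q^{\,y}$ and a polynomial in $u_1,\dots,u_{t-1}$. One more shift removes the latter. The assertion about monomials holds for powers of $z$ and is preserved by products and by $(d_s+\cE)^{-1}$.
\end{proof}

Two further limits will be applied to the interaction terms of (\ref{ab}), with the constants $k$ adjusted as needed. Letting $a_s\to0$ sets $u_s=0$ in them. Letting $a_s\to\infty$ replaces each of them by its part of highest degree in $u_s$. The first sum is unaffected.

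\subsection{Creation of obstructions}

\begin{lemma}\label{pos}
Let $T=P\cup E$ be a disjoint union with $E\neq\varnothing$, and let
\[
H'=-\sum_{s\in T}d_su_sp_s+W(u_T,p_P),
\]
where $W$ has nonnegative coefficients and $W(0,p)=0$. Suppose that $T$ can be ordered so that, in each monomial $u_sp^\gamma$ of $W$, the variables of $p^\gamma$ precede $s$. Call a monomial \emph{reachable} if it occurs in $\Phi$ when all $d_s>0$. Let $u^\alpha=u_tv$ be reachable, where $t\in P$ and $v$ is a monomial with support $E$. Then $H'$ is $\alpha$-obstructed at some $d_T$ whose integer relations are exactly the multiples of $\alpha$.
\end{lemma}

\begin{proof}
The ordering gives a unique equilibrium, with $\lambda=-d$. It also allows the equation $\cE\Phi=W(u,\nabla\Phi)$ to be solved one monomial at a time: $(d\cdot\beta)\Phi_\beta$ is a polynomial with nonnegative coefficients in earlier coefficients of $\Phi$.

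Choose $d_s<0$ for $s\in E$, define $d_t>0$ by $d\cdot\alpha=0$, and choose $d_s>d_t$ for the other $s\in P$, all generically. Since $W$ is free of $p_E$, a monomial $u^\beta$ that contributes, directly or indirectly, to the equation for $\Phi_\alpha$ contains a variable from $P$, and its $E$-part divides $v$. Hence $d\cdot\beta>0$ for every such $\beta\ne\alpha$. Their coefficients are nonnegative, and positive when reachable. The equation for $\Phi_\alpha$ thus equates zero to a positive number.
\end{proof}

\begin{lemma}\label{arith}
Let $\Lambda=\lambda_1s_1\partial_{s_1}+\lambda_2s_2\partial_{s_2}$, and let $U=s_1+s_2+\cdots$ solve
\[
(\Lambda-\lambda_1)(\Lambda-\lambda_2)U=U^2.
\]
Let $g_\alpha(\lambda)$ be the coefficient of $s^\alpha$ in $U^2$. For infinitely many pairs $\alpha$ of coprime positive integers, $g_\alpha$ is defined and nonzero at $\lambda=(\alpha_2,-\alpha_1)$.
\end{lemma}

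\begin{proof}
The function $g_\alpha$ is homogeneous. It is an integer polynomial in the reciprocals of $\lambda\cdot\beta-\lambda_1$ and $\lambda\cdot\beta-\lambda_2$, where $\beta\le\alpha$, $\beta\ne\alpha$ and $|\beta|\ge2$.

At $\lambda=(2,3)$, $f(\tau)=U(6\tau^2,12\tau^3)$ is the unique solution $6\tau^2+12\tau^3+\cdots$ of $(\tau\partial_\tau-2)(\tau\partial_\tau-3)f=f^2$. Substitution shows that $f=6\tau^2/(1-\tau)^2$. For a prime $\ell\ge5$, comparison of the coefficients of $\tau^\ell$ in $f^2$ gives
\[
\sum_{2\alpha_1+3\alpha_2=\ell}g_\alpha(2,3)\,6^{\alpha_1}12^{\alpha_2}=36\binom{\ell-1}{3}\not\equiv0\pmod\ell.
\]
All denominator factors on the left lie between $1$ and $\ell-1$. So some $g_\alpha(2,3)$ is nonzero modulo $\ell$. The entries of this $\alpha$ are positive and coprime, and $(\alpha_2,-\alpha_1)$ is a nonzero multiple of $(2,3)$ modulo $\ell$. Hence $g_\alpha(\alpha_2,-\alpha_1)$ is defined and nonzero modulo $\ell$. Different primes give different $\alpha$.
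\end{proof}

\begin{lemma}\label{seed}
Under the hypotheses of Proposition \ref{prop}, there are a set $T_0$ of at least two mutually linked species meeting $I$, a set $T$ with $T_0\subseteq T\subseteq T_0\cup I$, and infinitely many primitive $\alpha$ with support $T_0$, for which the following holds. There is an attainable family
\begin{equation}\label{dec}
H'(u_T,p_T)-\sum_{s\notin T}d_su_sp_s
\end{equation}
and a value of $d_T$ at which $H'$ is $\alpha$-obstructed, $d_T\mapsto\lambda_T$ is locally invertible, and the integer relations of $\lambda_T$ are the multiples of $\alpha$. The remaining $d_s$ may take any values such that $\lambda\cdot\beta\ne0$ for $0<|\beta|<|\alpha|$.
\end{lemma}

\begin{proof}
We start from (\ref{ab}) and let $a_s\to0$ for $s\notin T$. In every case $\lambda_s=-d_s$ for $s<t$, so the last assertion holds once $|\alpha|>N_0$. Choosing the remaining $d_s$ generically and lifting gives $\alpha\in\cR$. When $|T_0|=2$, Lemma \ref{link}(iii) then shows that $T_0$ is linked.

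In Cases 1--3 we take $T_0=\{t\}\cup E$ and let $a_j\to\infty$ for $j\in E$. The supply term becomes $v_0u_t$, where $v_0$ is a monomial in $u_E$, possibly $1$. We then apply Lemma \ref{pos}. If $W$ contains $u^\beta p_t^h$, and $M$ is reachable and divisible by $u_t$, then
\begin{equation}\label{rule}
u^\beta v_0^{h-1}M/u_t\quad\text{is reachable.}
\end{equation}

\emph{Case 1: some reaction $y\to y'$ has a reactant in $I$, involves at least two species, and is not of the form $X_i\to y'$ with $y_i'=0$.} Let $\mathcal K$ consist of this reaction, let $t$ be its last reactant, and put $h=y_t$. Choose another species $j$ involved in it so that $\{t,j\}$ meets $I$, taking $j$ to be a reactant if there is a second one. Take $P=\{t\}$ and, except in (c), $E=\{j\}$. The reaction term becomes one of the following, where $v$ denotes a monomial with support $E$.
\begin{enumerate}
\item[(a)] If $y_j>y_j'$, or if $y_j<y_j'$ and $y_t'\ge1$, it becomes $v(1+u_t)^gp_t^h$ with $g\ge1$.
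\item[(b)] If $y_j=y_j'$ and $y_t\ne y_t'$, it becomes $v\{(1+u_t)^g-(1+u_t)^{g'}\}p_t^h$ with $g>g'$.
\item[(c)] If $y_j=y_j'$ and $y_t=y_t'$, take $E=\{j,j'\}$, where $j'$ is changed by the reaction. The term becomes $v(1+u_t)^hp_t^h$.
\item[(d)] If $y_j<y_j'$ and $y_t'=0$, let $a_t\to\infty$ as well, with $a_t^h=-a_j^{y_j'-y_j}$. The term becomes $(v+u_j^fu_t^h)p_t^h$ with $f\ge y_j$. Here $h\ge2$ or $y_j\ge1$, by the choice of $j$.
\end{enumerate}
The only possible monomials of $W$ that are linear in $u$ are $u_t$ and $u_jp_t^h$, so the ordering hypothesis holds.

In (a)--(c), and in (d) with $h=1$, $W$ contains $v'u_tp_t^h$ for a monomial $v'$ with support $E$. Repeated use of (\ref{rule}), starting from $v_0u_t$, gives infinitely many $\alpha$. In (d) with $h\ge2$, use the second monomial to raise the degree in $u_t$ arbitrarily, and then the first to lower it to one. The degree in $u_j$ so obtained is unbounded. In (c), construction (a) links $t$ to $j'$, and Lemma \ref{link}(iii) then links $j$ to both.

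\emph{Case 2: Case 1 does not apply, and there is a reaction $hX_t\to gX_t$ with $t\in I$, $h\ge1$ and $\max(g,h)\ge2$.} Since the KIG is connected and $I$ is a source, $t$ has a child $j$. The edge comes from a reaction $X_t\to y'$ with $y_t'=0$. Keep these two reactions, and take $P=\{t\}$ and $E=\{j\}$. Letting $a_j\to\infty$ and then $a_t\to\infty$ gives
\[
W=v_0u_t+u_t^{\max(g,h)}p_t^h+u_j^{y_j'}p_t.
\]
Argue as in Case 1(d).

In the remaining cases, every reaction with a reactant in $I$ has the form $X_i\to y'$ with $y_i'=0$. Since $I$ is strongly connected and not passive, there is a cycle of $r\ge2$ such reactions, with distinct reactants in $I$, in which each produces the reactant of the next and at least one produces two or more molecules. Let $\mathcal K$ be a shortest such cycle. None of its reactions produces a species of the cycle other than the next one, since that would give a shorter cycle of the same kind. Let $t$ be the first species of the cycle in the numbering of Definition \ref{turn}.

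\emph{Case 3: a reaction of the cycle produces a species $j$ outside it.} Let $P$ consist of the species of the cycle, and take $E=\{j\}$. Write $s^+$ for the successor of $s$ and $b_s\ge1$ for the number of its molecules produced. Reactions that produce $j$ become $u_j^{f_s}z_{s^+}^{b_s}p_s$ with $f_s\ge1$. The others become $(z_{s^+}^{b_s}-1)p_s$, after $-u_sp_s$ is absorbed by translating $d_s$. At least one term $u_{s^+}p_s$ is absent, so the ordering hypothesis holds. Starting from $v_0u_t$, each passage round the cycle multiplies a reachable monomial by a positive power of $u_j$. Lemma \ref{pos} applies.

\emph{Case 4: the reactions of the cycle are $X_s\to b_sX_{s^+}$.} Let $T$ consist of its species. Rename them $1,\dots,r$ in cyclic order, so that $b:=b_r\ge2$, and put $T_0=\{1,2\}$. Translating $d_T$ and letting $a_2,\dots,a_r\to0$ gives $H'=u_t+\sum_sf_s(u)p_s$, where
\[
f_s=-d_su_s+u_{s+1}\quad(s<r),\qquad f_r=-d_ru_r+k\{(1+u_1)^b-1\},
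\]
and $k$ is arbitrary. The eigenvalues are the roots of $\chi(\zeta)=\prod_s(\zeta+d_s)-kb$. Prescribe them as follows: $(\lambda_1,\lambda_2)=(\alpha_2,-\alpha_1)$ with $\alpha$ from Lemma \ref{arith}, and $\lambda_3,\dots,\lambda_r$ large and generic. For large $k$, the corresponding $d_s$ are distinct and nonzero, so $d_T\mapsto\lambda_T$ is locally invertible.

Put $\psi(u)=(1+u)^b-1-bu$ and $\epsilon=\prod_{s\ge3}(-\lambda_s)/\{k\binom b2\}$. Through degree $|\alpha|$, solve
\[
\chi(\Lambda)u_1=k\psi(u_1),\qquad u_1=\epsilon(s_1+s_2+\cdots),
\]
and put $u_{s+1}=(\Lambda+d_s)u_s$. No divisor $\chi(\lambda_1\beta_1+\lambda_2\beta_2)$ with $2\le|\beta|\le|\alpha|$ vanishes, and $\Lambda u=f(u)$ through degree $|\alpha|$. As $k\to\infty$ and then $\lambda_3,\dots,\lambda_r\to\infty$, the coefficients of $u_1/\epsilon$ tend to those of $U$ in Lemma \ref{arith}. The coefficient of $s^\alpha$ in $U$ is $g_\alpha/(\lambda_1\lambda_2)\ne0$. So we may assume that $s^\alpha$ occurs in $u_1$. It then occurs in $u_t$, since its coefficient is multiplied by $d_1\cdots d_{t-1}$.

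If $\Phi$ existed through degree $|\alpha|$, we would have $\Lambda(\Phi\circ u)=-u_t$ to that degree. But $s^\alpha$ does not occur in the image of $\Lambda$. Thus $H'$ is $\alpha$-obstructed.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Take $T_0$, $T$ and the vectors $\alpha$ from Lemma \ref{seed}. Fix $i\in T_0\cap I$ and a descendant $l$ of $I$ whose block does not meet $T_0$. Then $l\notin T$. In (\ref{dec}), choose $d_l=-\lambda_i$ and choose the other $d_s$, $s\notin T$, generically. The only repeated eigenvalue is $\lambda_l=\lambda_i$. The only $\gamma\in\N^n$ with $0<|\gamma|\le|\alpha|$ and $\lambda\cdot\gamma=0$ are
\begin{equation}\label{line}
\alpha+s(e_l-e_i),\qquad 0\le s\le\alpha_i.
\end{equation}
In particular, $R_{|\alpha|}$ is defined and continuous for nearby Hamiltonians.

The variables $u_s$, with $s$ in the block of $l$ or downstream of it, span an $\cA$-invariant space on which $\lambda_l$ is simple. Choose $\xi_l$ in that space. For nearby Hamiltonians with the same block triangular pattern, we obtain a continuously varying basis consisting of eigenforms $\xi_s$, $s\ne i$, and a form $\eta$ with
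\[
\cA\eta=\lambda_i\eta+c\,\xi_l.
\]
Let $\rho$ be the coefficient of $\eta^{\alpha_i}\prod_{s\ne i}\xi_s^{\alpha_s}$ in $R_{|\alpha|}$. It is nonzero for (\ref{dec}). When $\lambda\cdot\alpha=0$, its nonvanishing is preserved by our substitutions: since $\alpha_l=0$, this monomial does not occur in the image of $\cA$. The lifting property therefore gives a point $\theta_\alpha\in\Delta_{il}$, with the chosen eigenvalues, at which $\rho\ne0$.

Choose a component of $\{\lambda\cdot\alpha=0\}\cap\Delta_{il}$ through $\theta_\alpha$. It is a hypersurface of $\Delta_{il}$, since the scaling action for the block of $l$ moves any point of $Z$ into $\Delta_{il}$ without changing $\lambda\cdot\alpha$. Different $\alpha$ give different hypersurfaces, because the integer relations of $\lambda_T$ at $\theta_\alpha$ are the multiples of $\alpha$. By Lemma \ref{var}, for all but finitely many $\alpha$ we can move $\theta_\alpha$ slightly within this hypersurface so that $c\ne0$, while keeping $\rho\ne0$.

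Put $\beta=\alpha-e_i+e_l$. Move slightly within $\Delta_{il}$ so that $\epsilon:=\lambda\cdot\alpha$ is small and nonzero. Then use the scaling action for the block of $l$ to make $\lambda_l=\lambda_i-\epsilon$. The eigenvalues are now distinct, and $\beta$ is the only vector in (\ref{line}) orthogonal to $\lambda$. The eigenform for $\lambda_i$ is $\xi_i=\eta+(c/\epsilon)\xi_l$. The coefficient of $\xi^\beta$ in $R_{|\alpha|}$ is therefore
\[
-\alpha_ic\rho/\epsilon+O(1),
\]
which is nonzero for small $\epsilon$. So $\beta\in\cR$, as required.\qed

\section{Additional proofs}

\begin{proof}[Proof of Lemma \ref{erg}]
The supply reactions lead from $0$ to a state dominating any given state. Degradation then gives irreducibility. Let $\mathcal G$ be the generator and put $V(x)=e^{\eta\mu\cdot x}$. For small $\eta>0$,
\[
\mathcal GV(x)\le(C-c|x|)V(x)
\]
with $c>0$. The constants are locally uniform in $\kappa$, and uniform for $(d,\varepsilon k)$ with $\varepsilon$ small. The Foster--Lyapunov criteria \cite{MT} give nonexplosion, positive recurrence and a correspondingly uniform bound on $\pi_\kappa(V)$. Continuity follows from this bound and uniqueness.

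For analyticity, fix $d^0\in\Theta_k$ and a finite nonempty set $B$ outside which $\mathcal GV\le-c'(1+|x|)V$, with $c'>0$. Let $\tau$ be the first jump time at which $X\in B$. Let $N_i(t)$ count degradations of $i$, and put
\[
W_t=\sum_iN_i(t)+\int_0^t(1+|X_s|)\,ds.
\]
For small $\eta'>0$, the process
\[
e^{\eta'W_t}V(X_t)+\frac{c'}2\int_0^te^{\eta'W_s}V(X_s)\,ds
\]
is a local supermartingale while $X\notin B$. Decrease $\eta'$ to allow for the first holding time. Then $\mathsf E_xe^{\eta'W_\tau}$ and $\mathsf E_x\int_0^\tau e^{\eta'W_t}V(X_t)\,dt$ are finite for $x\in B$.

The likelihood ratio of $d$ relative to $d^0$ is
\[
\prod_i(d_i/d_i^0)^{N_i(t)}\exp\Bigl\{-(d_i-d_i^0)\int_0^tX_i(s)\,ds\Bigr\}.
\]
It is holomorphic in $d$, and bounded in modulus by $e^{\eta'W_t}$ on a complex neighborhood of $d^0$. So the transition probabilities of the return chain on $B$ are analytic at $d^0$, as is $\mathsf E_x\int_0^\tau f(X_t)\,dt$ for polynomial $f$. The invariant law of this finite irreducible chain is analytic too. The cycle formula expresses $\pi_\kappa(f)$ as a ratio of these analytic quantities.
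\end{proof}

\begin{proof}[Proof of Lemma \ref{var}]
Let $Z_0$ be the variety of pairs $(\kappa,x)$. By the implicit function theorem it is smooth, of pure dimension $|\cM|$. Consider the points at which $x$ vanishes exactly on a nonempty set $O$. The equilibrium equations for $i\notin O$ determine those $d_i$. The equation for the first species of $O$ is a nontrivial linear condition on $k$, because of its supply reaction. These points thus form a set of dimension less than $|\cM|$, and the part of $Z_0$ where all $x_i\ne0$ is dense.

On that part, $x$ and the fluxes $J_m=k_mx^{y_m}$ of the reactions other than degradations are free coordinates. Hence $Z_0$ is irreducible. In these coordinates,
\[
A=B\diag(b),\qquad b_j=1/x_j,\qquad B_{ij}=\sum_mJ_mS_{im}(y_{jm}-1_{\{i=j\}}).
\]
For generic $J$, the off-diagonal pattern of $B$ is that of the KIG.

Give the supply reaction of $i$ the flux $\varepsilon^i$, set the other fluxes to zero, and divide row $i$ of $B$ by $\varepsilon^i$. As $\varepsilon\to0$ we obtain a triangular matrix with diagonal entries $-1$, for which the eigenvalues of $A$ are the $-b_i$. Row scaling only reparametrizes $b$. Consequently, for generic $J$:
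\begin{enumerate}
\item all principal minors of $B$ are nonzero;
\item the eigenvalues are algebraically independent functions of $b$;
\item for each block $K$, the closed cone of those $b_K\in\C^K$ giving at most $|K|-2$ distinct eigenvalues has codimension at least two.
\end{enumerate}
The third statement uses upper semicontinuity of fiber dimension in projective families. It implies that loops around the discriminant act on the eigenvalues of $A_{KK}$ by transpositions or trivially. These loops generate the monodromy group.

That group is transitive if $\det(\diag(x_K)-B_{KK})$ is irreducible. This is a known consequence of strong connectivity \cite{Sch}; here is a proof. A factorization would split $K$ into two parts, and would make every principal minor of $B_{KK}$ the product of the minors on the two parts. Take a shortest directed cycle meeting both parts. Number its vertices in order so that the closing edge passes between the parts. Every chord points backward, since otherwise there would be a shorter such cycle. The cycle is therefore the only one on these vertices that meets both parts. Its nonzero weight contradicts the product formula.

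A transitive group generated by transpositions is symmetric. Different blocks depend on disjoint sets of variables $b_j$, so the monodromy is transitive on all blockwise labelings. The map $Z\to Z_0$ is finite and open, and it follows that $Z$ is irreducible.

The scaling action for the block of $l$ identifies $Z$ with $\Delta_{il}\times\C^*$, so $\Delta_{il}$ is irreducible. It remains to find one point of it where $\lambda_i$ has geometric multiplicity one. The $(l,i)$ entry of the adjugate of $\diag(x)-B$ involves neither $x_i$ nor $x_l$. It is a nonzero polynomial, since a shortest path from $i$ to $l$ contributes a term that cannot cancel. Choose the other $x_j$ generically. Then choose $x_i$ and $x_l$ so that the determinants of their two blocks vanish; these values are nonzero by statement 1. Both blocks of $A$ now have eigenvalue $1$, while $\diag(x)-B$ has rank $n-1$. Label these two eigenvalues $\lambda_i$ and $\lambda_l$.
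\end{proof}

\begin{thebibliography}{99}
\bibitem{BBW} Backenk\"ohler, M., Bortolussi, L. and Wolf, V. (2018). Moment-based parameter estimation for stochastic reaction networks in equilibrium. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} \textbf{15} 1180--1192.
\bibitem{BL} Bernstein, J. and Lunts, V. (1988). On non-holonomic irreducible $D$-modules. \emph{Invent. Math.} \textbf{94} 223--243.
\bibitem{Bow} Bowsher, C. G. (2010). Stochastic kinetic models: Dynamic independence, modularity and graphs. \emph{Ann. Statist.} \textbf{38} 2242--2281.
\bibitem{Cin} Cinquemani, E. (2018). Identifiability and reconstruction of biochemical reaction networks from population snapshot data. \emph{Processes} \textbf{6} 136.
\bibitem{CP} Craciun, G. and Pantea, C. (2008). Identifiability of chemical reaction networks. \emph{J. Math. Chem.} \textbf{44} 244--259.
\bibitem{Det} Dettling, P., Homs, R., Am\'endola, C., Drton, M. and Hansen, N. R. (2023). Identifiability in continuous Lyapunov models. \emph{SIAM J. Matrix Anal. Appl.} \textbf{44} 1799--1821.
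\bibitem{Dyk} Dykman, M. I., Mori, E., Ross, J. and Hunt, P. M. (1994). Large fluctuations and optimal paths in chemical kinetics. \emph{J. Chem. Phys.} \textbf{100} 5735--5750.
\bibitem{EEK} Enciso, G., Erban, R. and Kim, J. (2021). Identifiability of stochastically modelled reaction networks. \emph{European J. Appl. Math.} \textbf{32} 865--887.
\bibitem{GDV} Grunberg, T. W. and Del Vecchio, D. (2023). Identifiability of chemical reaction networks with intrinsic and extrinsic noise from stationary distributions. \emph{SIAM J. Appl. Dyn. Syst.} \textbf{22}. arXiv:2109.09943.
\bibitem{GBK} Gupta, A., Briat, C. and Khammash, M. (2014). A scalable computational framework for establishing long-term behavior of stochastic reaction networks. \emph{PLoS Comput. Biol.} \textbf{10} e1003669.
\bibitem{Jou} Jouanolou, J.-P. (1983). \emph{Th\'eor\`emes de Bertini et Applications}. Birkh\"auser, Boston.
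\bibitem{Kel} Kelly, F. P. (1979). \emph{Reversibility and Stochastic Networks}. Wiley, Chichester.
\bibitem{MT} Meyn, S. P. and Tweedie, R. L. (1993). Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Adv. in Appl. Probab.} \textbf{25} 518--548.
\bibitem{Poi} Poincar\'e, H. (1892). \emph{Les M\'ethodes Nouvelles de la M\'ecanique C\'eleste} I. Gauthier-Villars, Paris.
\bibitem{RH} Recke, C. O. and Hansen, N. R. (2026). Identifiability and estimation in continuous Lyapunov models. arXiv:2603.17142.
\bibitem{Sch} Schneider, H. (1977). The concepts of irreducibility and full indecomposability of a matrix in the works of Frobenius, K\"onig and Markov. \emph{Linear Algebra Appl.} \textbf{18} 139--162.
\bibitem{SD} Schwank, R. and Drton, M. (2026). Non-parametric recovery of causal diffusion mechanisms from steady-state observations. arXiv:2606.30467.
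\bibitem{Wei} Weinreb, C., Wolock, S., Tusi, B. K., Socolovsky, M. and Klein, A. M. (2018). Fundamental limits on dynamic inference from single-cell snapshots. \emph{Proc. Natl. Acad. Sci. USA} \textbf{115} E2467--E2476.
\end{thebibliography}

\end{document}
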